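\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,geometry,enumitem}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\qc}{qc}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bm}{\mathbf m}
\newcommand{\eps}{\varepsilon}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lem}[defin]{Lemma}
\newtheorem{teo}[defin]{Theorem}
\newtheorem{cor}[defin]{Corollary}

\title[Prescribing convergent sequences]{Countably compact group topologies on Abelian groups of size continuum with prescribed convergent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in ZFC which convergence can occur in a countably compact Abelian group of size at most $\cc$, for all convergences that are locally a quotient of a separable metric space. Four explicit conditions are necessary and sufficient. When they hold, the compact sets can be prescribed as well and all finite powers can be made countably compact. Every countable family of convergent sequences of a countably compact group lies in a convergence of this kind. As applications, every compact metrizable space embeds in a countably compact free Abelian group, and we find exactly which integer sequences with $a_{n+1}/a_n\to\infty$ can converge to zero in such a group.
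\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}

The Abelian groups of size $\cc$ that carry a countably compact group topology were described by Dikranjan and Tkachenko \cite{DT} under Martin's Axiom. Their topologies have no non-trivial convergent sequences. Two such constructions are now available in ZFC. Hru\v s\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS} treated the Boolean group of size $\cc$, and Trianon Fraga and Rodrigues \cite{FR} recently treated all torsion-free groups of that size.

In the opposite direction, Question 24 of Dikranjan and Shakhmatov \cite{DS} asks whether one can always arrange a non-trivial convergent sequence. Boero, Garcia-Ferreira and Tomita \cite{BGT} did this for the free Abelian group of size $\cc$, using selective ultrafilters. Bellini, Boero, Castro-Pereira, Rodrigues and Tomita \cite{BBCRT} did it under $\mathfrak p=\cc$ for every non-torsion Abelian group of size $\cc$ that has a countably compact group topology. Their hypothesis was later weakened to the existence of $\cc$ incomparable selective ultrafilters \cite{BBRT}, and larger groups were handled by forcing \cite{BRT}. These constructions are built around one specially chosen sequence. As pointed out in \cite{BBCRT}, the choice matters and the method does not guarantee many convergent sequences.

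Both lines of work concern special cases of one problem: \emph{what can the convergent sequences of a countably compact group be?} We solve it in ZFC for Abelian groups of size at most $\cc$ and for every convergence that is locally a quotient of a separable metric space. Such a convergence is that of a countably compact group topology if and only if it satisfies two topological and two algebraic conditions (Theorem \ref{main}). Moreover, every countable family of convergent sequences, or of compact metrizable sets, of a countably compact group is part of a convergence satisfying these conditions (Theorem \ref{capture}). Among the consequences are the following.

\begin{itemize}
\item The pointwise convergence of characters on any Polish Abelian group, for instance weak convergence in $\ell_2$, is up to translation the entire convergence of a countably compact group (Corollary \ref{intrinsic}).
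\item A countably compact free Abelian group can contain any compact metrizable space. It can also contain a series of independent elements all of whose subseries converge (Corollary \ref{free}).
\item Let $e$ be a basis element of $\Z^{(\cc)}$ and let $a_{n+1}/a_n\to\infty$. Then $a_ne\to0$ in some countably compact group topology if and only if every positive integer divides almost all $a_n$ (Corollary \ref{lacunary}).
\end{itemize}

The classification in \cite{DT} and the theorem of \cite{BBCRT}, now without extra axioms, are the two simplest instances (Corollary \ref{old}). The sufficiency part of Theorem \ref{main} is limited to groups of size at most $\cc$, and we do not settle Question 24 for larger groups.

From \cite{FR} we take the scheme of the construction: ultrafilters concentrated on large finite blocks, a fusion on a small subgroup, and a transfinite extension. Almost disjoint families replace selective ultrafilters already in \cite{HMRS}. The finite step of \cite{FR} is an argument about integer relations in a discrete torsion-free group. We replace it by an interpolation lemma for continuous characters, followed by a concentration argument in the style of the blowing-up lemma \cite{AGK}. This treats all sequences at once, without the division into types of \cite{BBCRT}. Interpolation sets in locally $k_\omega$ groups were studied, for other purposes, in \cite{FHT}.

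\subsection{Basic results, notation and terminology}

Groups are Abelian and topologies are Hausdorff. We write $\|t\|$ for the distance from $t\in\T=\mathbb R/\Z$ to $0$, and we use the maximum norm on $\T^r$. We will often use that
\begin{equation}\label{quarter}
\|it\|\le\tfrac14\ \text{ for } 1\le i\le n\quad\Longrightarrow\quad \|t\|\le\tfrac1{4n}.
\end{equation}
A \emph{character} is a homomorphism into $\T$, and $\widehat G$ is the group of continuous characters of $G$. Characters extend from subgroups because $\T$ is divisible. A character is continuous as soon as it is continuous on an open subgroup. The \emph{Bohr topology} of $G$ is the topology generated by $\widehat G$. The \emph{quasi-convex hull} of $C\subset G$ is
\[
\qc_G(C)=\{x\in G:\|\chi(x)\|\le\tfrac14\text{ for all }\chi\in\widehat G\text{ with }\|\chi\|\le\tfrac14\text{ on }C\}.
\]

Let $\M=\{0,2,3,4,\dots\}$. For $m\in\M$ put $\Z_m=\Z/m\Z$ and $G[m]=\{x\in G:mx=0\}$, so that $\Z_0=\Z$ and $G[0]=G$. The direct sum of $\cc$ copies of $G$ is $G^{(\cc)}$. For $d\in\Z^r$ and $x\in G^r$ we write $d\cdot x=\sum_i d_ix(i)$.

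If $p$ is a free ultrafilter on $\omega$, then $x=p\text{-}\lim x_j$ means that $\{j:x_j\in V\}\in p$ for every neighborhood $V$ of $x$. A space is countably compact exactly when every sequence has a $p$-limit for some $p$. A space is \emph{hemicompact} if it has countably many compact sets such that every compact set lies in one of them. The next facts are standard; see \cite{Eng}, and \cite{CR1,CR2} for (3).

\begin{prop}\label{facts}
\begin{enumerate}
\item A countably compact subset of a space is sequentially closed.
\item A countably compact space that has a countable network, or a continuous injection into a metrizable space, is compact and metrizable.
\item A countably compact group is precompact, so its topology is its Bohr topology.
\item If $G$ is precompact and $Y\subset G$ has a countable network, then some continuous homomorphism $G\to\T^\omega$ is injective on $Y$.
\end{enumerate}
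\end{prop}

\begin{defin}
A topological group is \emph{tame} if it has an open subgroup $L$ which, as a space, is a quotient of a separable metrizable space.
\end{defin}

Discrete groups and locally separable metrizable groups are tame. So is a group whose topology is determined by the translates of countably many compact metrizable sets. A tame group is sequential. By a theorem of Michael \cite{Mi}, $L$ has a countable \emph{pseudobase}: a family $\mathcal P$ such that whenever $C\subset V$ with $C$ compact and $V$ open, $C\subset P\subset V$ for some $P\in\mathcal P$. In particular $L$ has a countable network, and compact subsets of a tame group are metrizable.

\section{Countably compact group topologies with prescribed convergent sequences}

Throughout Sections 2--5, $(G,\tau)$ is a tame group and $L$ is an open subgroup witnessing this. Topological terms refer to $\tau$ unless another topology is named. We say that a sequence \emph{escapes} if it has no convergent subsequence. The following is a topological version of the round sets of \cite{DT}.

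\begin{defin}
Let $r\ge1$ and $\bm=(m_1,\dots,m_r)\in\M^r$. Put $\Lambda_\bm=\prod_i m_i\Z$ and $\T_\bm=\prod_i\T[m_i]$. A sequence $(x_j)$ in $G^r$ is \emph{$\bm$-round} if $d\cdot x_j\to0$ for every $d\in\Lambda_\bm$ and $(d\cdot x_j)$ escapes for every $d\in\Z^r\setminus\Lambda_\bm$. It is \emph{round} if it is $\bm$-round for some $\bm$.
\end{defin}

For $r=1$ we speak of $m$-round sequences. The $i$-th coordinate of an $\bm$-round sequence is $m_i$-round. The conditions of our classification are these.

\begin{enumerate}[label=(C\arabic*)]
\item $L$ is hemicompact.
\item If $(\chi(x_j))$ converges for every $\chi\in\widehat G$, then $(x_j)$ converges.
\item $mG$ is closed for every $m\ge1$.
\item If $m\in\M$ and $G$ has an $m$-round sequence, then $G$ has a discrete subgroup isomorphic to $\Z_m^{(\cc)}$.
\end{enumerate}

The theorem rests on three propositions, which are proved in Sections 3, 4 and 5. The first needs no bound on $|G|$.

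\begin{prop}\label{prop_nec}
If some countably compact group topology $\sigma$ on $G$ has the same convergent sequences as $\tau$, then \textup{(C1)--(C4)} hold.
\end{prop}

\begin{prop}\label{prop_subseq}
Assume \textup{(C3)}. Every sequence in $G^s$, $1\le s<\omega$, has a subsequence that converges or has the form $z_j+\Phi x_j$, where $(z_j)$ converges, $(x_j)$ is a round sequence in some $G^r$ and $\Phi$ is an integer matrix. Every escaping sequence in $G$ has a subsequence that is a translate of a round sequence.
\end{prop}

If $|G|\le\cc$, we list all round sequences in all finite powers of $G$ as $x^\xi=(x^\xi_j)_{j\in\omega}$ for $\xi<\kappa$, where $\kappa\le\cc$. Characters act on tuples coordinatewise.

\begin{prop}\label{prop_hom}
Assume $|G|\le\cc$, \textup{(C1)}, \textup{(C2)} and \textup{(C4)}. There are free ultrafilters $p_\xi$, tuples $e^\xi$ in $G$ and a family $\Xi\subset\widehat G$ such that:
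\begin{enumerate}[label=(\roman*)]
\item $\Xi$ separates the points of $G$;
\item $\chi(e^\xi)=p_\xi\text{-}\lim_j\chi(x^\xi_j)$ for all $\chi\in\Xi$ and $\xi<\kappa$;
\item every continuous character of $L$ extends to a member of $\Xi$;
\item for every round sequence $(x_j)$ in $G$ there are $2^\cc$ ultrafilters such that, for any two of them $q\ne q'$, some $\chi\in\Xi$ satisfies $q\text{-}\lim\chi(x_j)\ne q'\text{-}\lim\chi(x_j)$.
\end{enumerate}
\end{prop}

\begin{teo}\label{main}
For a tame group $(G,\tau)$ with $|G|\le\cc$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Some countably compact group topology on $G$ has the same convergent sequences as $\tau$.
\item Some group topology $\sigma\subset\tau$ has the same convergent sequences and the same compact sets as $\tau$, induces on $L$ its Bohr topology, and makes every finite power of $G$ countably compact.
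\item Conditions \textup{(C1)--(C4)} hold.
\end{enumerate}
\end{teo}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{prop_nec}. Assume (c), and let $\sigma$ be the topology generated by the family $\Xi$ of Proposition \ref{prop_hom}. Then $\sigma\subset\tau$. By (i) it is Hausdorff, and by (iii) it induces the Bohr topology on $L$.

By (ii), $e^\xi=p_\xi\text{-}\lim x^\xi_j$ in $\sigma$. So if $z_j\to z$, the sequence $z_j+\Phi x^\xi_j$ has the $p_\xi$-limit $z+\Phi e^\xi$ in $\sigma$. Proposition \ref{prop_subseq} now shows that all finite powers of $(G,\sigma)$ are countably compact.

Let $K$ be compact in $\sigma$. If $K$ contained an escaping sequence, a translate of $K$ would contain a round sequence. Its $\sigma$-limits along the ultrafilters in (iv) would be $2^\cc$ distinct points of $G$, which is impossible. Since $K$ is $\tau$-closed, it is therefore sequentially compact in $\tau$. In particular it meets finitely many cosets of $L$, so it has a countable network and is compact in $\tau$. Hence $\sigma$ and $\tau$ have the same compact sets and agree on them. It follows that they have the same convergent sequences.
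\end{proof}

Finite powers cannot be replaced by the countable power in (b): Tomita \cite{To} proved that the countable power of a non-trivial free Abelian group is never countably compact.

\section{Proof of Proposition \ref{prop_nec}}

The two lemmas of this section will be used again in Section 6.

\begin{lem}\label{fibre}
Let $f,g$ be continuous homomorphisms from a countably compact group to precompact groups, and let $f(\ker g)$ be metrizable. If $C$ is compact and metrizable, then so is $f(g^{-1}C)$.
\end{lem}

\begin{proof}
The group $f(\ker g)$ is compact and metrizable, so some continuous homomorphism $\pi$ into $\T^\omega$ is injective on it. The space $Y=\{(f(x),g(x)):g(x)\in C\}$ is countably compact, and $\pi\times\mathrm{id}$ maps it injectively into $\T^\omega\times C$. So $Y$ is compact and metrizable, and hence so is its first projection.
\end{proof}

\begin{lem}\label{rank}
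Let $H$ be a countably compact group and let $m\in\M$.
\begin{enumerate}
\item If $dH[m]$ is infinite for all $d\notin m\Z$, then $H$ contains a copy of $\Z_m^{(\cc)}$.
\item If $dH[m]$ is non-metrizable for all $d\notin m\Z$, the copy can be chosen to meet trivially any given subgroup $L'$ that has a countable network.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a continuous homomorphism $\pi:H\to\T^\omega$ such that $Q=\pi(H[m])$ has $dQ$ infinite for all $d\notin m\Z$. The group $Q$ is compact, metrizable and has no isolated points. For $d\in\Z^r\setminus(m\Z)^r$, the set $\{q\in Q^r:d\cdot q=0\}$ is a closed subgroup of infinite index, so it is nowhere dense. By Mycielski's theorem \cite[19.1]{Ke}, there is a Cantor set in $Q$ such that no tuple of distinct points from it lies in one of these countably many sets. Lift its points to $H[m]$. The lifts generate a copy of $\Z_m^{(\cc)}$.

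(2) Let $\pi:H\to\T^\omega$ be a continuous homomorphism that is injective on $L'$, and put $N=H[m]\cap\ker\pi$. Suppose that $dN$ is finite for some $d\notin m\Z$. Lemma \ref{fibre}, with $f(x)=dx$, $g(x)=(mx,\pi(x))$ and $C=\{0\}\times\T^\omega$, shows that $dH[m]$ is metrizable, a contradiction. So (1) applies to $N$, and $N\cap L'=\{0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_nec}]
Limits of sequences are the same in both topologies, as one sees by interleaving a sequence with its limit. Since $\tau$ is sequential, $\sigma\subset\tau$.

(C1) Fix a countable pseudobase of $L$ that is closed under finite intersections. Let $C\subset L$ be compact. There are members $P_0\supset P_1\supset\dots\supset C$ of the pseudobase such that every neighborhood of $C$ contains some $P_k$. We claim that $\overline{P_k}^{\,\sigma}\subset L$ for some $k$.

Otherwise pick $y_k\in\overline{P_k}^{\,\sigma}\setminus L$ for each $k$. By regularity, every $\sigma$-neighborhood of $C$ contains almost all $y_k$. So $C\cup\{y_k:k\in\omega\}$ is compact in $\sigma$, and it is metrizable because it has a countable network. Thus a subsequence of $(y_k)$ converges to a point of $C$. It also converges in $\tau$, contradicting the openness of $L$.

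For $k$ as in the claim, $\overline{P_k}^{\,\sigma}$ is compact and metrizable in $\sigma$ by Proposition \ref{facts}(2). The identity from this set to $(G,\tau)$ is sequentially continuous, so the set is compact in $\tau$. Only countably many sets arise in this way, and (C1) follows.

(C2) Suppose that $(\chi(x_j))$ converges for all $\chi\in\widehat G$, and let $x$ be a $\sigma$-cluster point of $(x_j)$. Then $\chi(x_j)\to\chi(x)$ for every $\sigma$-continuous $\chi$. So $x_j\to x$ in $\sigma$, and hence in $\tau$.

(C3) The subgroup $mG$ is countably compact in $\sigma$. It is therefore sequentially closed, and so closed in $\tau$.

(C4) Let $(x_j)$ be $m$-round and let $d\notin m\Z$. Suppose that $dG[m]$ is metrizable in $\sigma$. Apply Lemma \ref{fibre} to multiplication by $d$, multiplication by $m$, and $C=\{mx_j:j\in\omega\}\cup\{0\}$. It gives a convergent subsequence of $(dx_j)$, a contradiction. By Lemma \ref{rank}(2), some copy of $\Z_m^{(\cc)}$ meets $L$ trivially, and this copy is discrete in $\tau$.
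\end{proof}

\section{Proof of Proposition \ref{prop_subseq}}

Let $(y_j)$ be a sequence in $G^s$. By diagonalization we may assume that, for each $d\in\Z^s$, the sequence $(d\cdot y_j)$ converges or escapes. The $d$ for which it converges form a subgroup $\Lambda$. Choose a basis $v_1,\dots,v_s$ of $\Z^s$ and integers $m_i\ge0$ such that $\Lambda=\bigoplus_i m_i\Z v_i$. Order them so that $m_i\ne1$ exactly for $i\le r$. If $r=0$, then $(y_j)$ converges.

Suppose that $r\ge1$. By (C3), for each $i\le r$ there is $g_i\in G$ with $m_i(v_i\cdot y_j)\to m_ig_i$. Put $x_j(i)=v_i\cdot y_j-g_i$. Then $(x_j)$ is $(m_1,\dots,m_r)$-round, and $(v_i\cdot y_j)$ converges for $i>r$. Inverting the change of basis gives $y_j=z_j+\Phi x_j$ as required. If $s=1$ and $(y_j)$ escapes, then $r=1$, and with $v_1=1$ we get $y_j=x_j+g_1$. \qed

\section{Proof of Proposition \ref{prop_hom}}

We first prescribe the values of a small character on a finite block of a round sequence. We then build characters on subgroups that are countable over $L$, and finally extend them to $G$.

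By (C1), fix compact sets $C_0\subset C_1\subset\dots\subset L$ such that every compact subset of $L$ lies in one of them. As $L$ is sequential, a character of $L$ is continuous if it is continuous on every $C_k$. Put
\[
U_k=\{\chi\in\widehat G:\|\chi\|\le2^{-k}\text{ on }C_k\},\qquad
Y_k=\{x\in G:\|\chi(x)\|\le\tfrac14\text{ for all }\chi\in U_k\}.
\]
The sets $U_k$ are symmetric, contain $0$ and satisfy $U_{k+1}+U_{k+1}\subset U_k$.

\begin{lem}\label{polar}
Every sequence in $Y_k$ has a convergent subsequence.
\end{lem}

\begin{proof}
Since $C_k$ is compact and metrizable, some countable $D\subset\widehat G$ is dense in $\widehat G$ for uniform convergence on $C_k$. If $\|\chi-\chi'\|\le2^{-k}/n$ on $C_k$, then $\|\chi-\chi'\|\le1/(4n)$ on $Y_k$ by \eqref{quarter}. So $D$ is also dense for uniform convergence on $Y_k$. Given a sequence in $Y_k$, pass to a subsequence along which all members of $D$ converge. Then all members of $\widehat G$ converge along it, and (C2) applies.
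\end{proof}

\begin{lem}\label{interp}
Let $(x_j)$ be $\bm$-round in $G^r$, let $k\in\omega$, $n\ge1$ and $\eps>0$. There is a set $I\subset\omega\setminus k$ of size $n$ such that, for every $t\in(\T_\bm)^I$, some $\chi\in U_k$ satisfies $\|\chi(x_j)-t_j\|\le\eps$ for all $j\in I$.
\end{lem}

\begin{proof}
Fix a free ultrafilter $u$ on $\omega$. Call a set of tuples $\bar\jmath=(j_1,\dots,j_n)$ \emph{large} if for $u$-many $j_1$, for $u$-many $j_2$, and so on, the tuple belongs to it. The large sets form an ultrafilter, and the increasing tuples with $j_1\ge k$ form a large set. Let $S_l\subset(\T^r)^n$ be the set of all limits along this ultrafilter of families
\[
\bigl(\chi_{\bar\jmath}(x_{j_1}),\dots,\chi_{\bar\jmath}(x_{j_n})\bigr),\qquad \chi_{\bar\jmath}\in U_l .
\]
The sets $S_l$ are symmetric, contain $0$ and satisfy $S_{l+1}+S_{l+1}\subset S_l$. So $S=\bigcap_l\overline{S_l}$ is a closed subgroup. We show that $(\T_\bm)^n\subset S$. By duality it is enough to prove that if $d=(d^1,\dots,d^n)\in(\Z^r)^n$ annihilates $S$, then every $d^i$ belongs to $\Lambda_\bm$.

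By compactness, there is $l$ such that $\|d\cdot t\|<1/4$ on $\overline{S_l}$. Then
\[
R=\Bigl\{\bar\jmath:\sum_i d^i\cdot x_{j_i}\in Y_l\Bigr\}
\]
is large. Indeed, otherwise characters witnessing $\bar\jmath\notin R$ would give a point $t\in S_l$ with $\|d\cdot t\|\ge1/4$.

Suppose that $i$ is the last index with $d^i\notin\Lambda_\bm$. There are $j_1,\dots,j_{i-1}$ and infinitely many $j$ such that $(j_1,\dots,j_{i-1},j)$ extends to a member of $R$. For $i'>i$ the sequence $(d^{i'}\cdot x_j)_j$ converges, so it lies in a compact set. Hence there is a compact set $Z$ such that $d^i\cdot x_j\in Y_l+Z$ for infinitely many $j$. By Lemma \ref{polar}, $(d^i\cdot x_j)$ does not escape, a contradiction.

Thus $(\T_\bm)^n\subset\overline{S_k}$. Take a finite set $P\subset S_k$ that comes within $\eps/2$ of every point of $(\T_\bm)^n$. For a large set of tuples $\bar\jmath$, every point of $P$ is within $\eps/2$ of $(\chi(x_{j_1}),\dots,\chi(x_{j_n}))$ for some $\chi\in U_k$. An increasing tuple in this set with $j_1\ge k$ gives $I$.
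\end{proof}

In the next lemma the block is chosen before the finite set $F$, and its size does not depend on the sequence. Put $Q(s,\eps)=\lceil1/\eps\rceil^s$ and $n(s,\eps)=\lceil4Q(s,\eps)/\eps^2\rceil$.

\begin{lem}\label{robust}
Let $(x_j)$ be $\bm$-round, let $k,s\in\omega$ and $\eps>0$. There is a set $I\subset\omega\setminus k$ of size $n=n(s,\eps)$ with the following property. For every $F\subset G$ with $|F|\le s$ and every $t\in(\T_\bm)^I$, there is $\psi\in U_k$ such that $\|\psi\|\le\eps$ on $F$ and $\|\psi(x_j)-t_j\|\le\eps$ for all but at most $\eps n$ indices $j\in I$.
\end{lem}

\begin{proof}
Take $I$ from Lemma \ref{interp}, applied to $k+1$, $n$ and $\eps/3$. Let $Z$ be a finite subgroup of $\T_\bm$ that comes within $\eps/3$ of each of its points. For $a\in Z^I$ choose $\psi_a\in U_{k+1}$ with $\|\psi_a(x_j)-a_j\|\le\eps/3$ for all $j\in I$.

Now let $F$ and $t$ be given, and choose $t'\in Z^I$ within $\eps/3$ of $t$. Divide $\T^F$ into at most $Q=Q(s,\eps)$ cells of diameter at most $\eps$. For one of the cells, the set $A$ of all $a$ such that $\psi_a|F$ lies in it has probability at least $1/Q$ in the uniform measure on $Z^I$.

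Let $h(a)$ be the Hamming distance from $a$ to $A$. Changing one coordinate changes $h$ by at most $1$, so $\operatorname{Var}h\le n$ by the Efron--Stein inequality \cite{ES}. Since $h$ vanishes on $A$, we have $(\mathbb Eh)^2/Q\le\operatorname{Var}h$. Consequently
\[
\mathbb E\bigl(h(a)+h(a+t')\bigr)=2\,\mathbb Eh\le2\sqrt{Qn}\le\eps n .
\]
So there are $b,b'\in A$ such that $b'_j-b_j=t'_j$ for all but at most $\eps n$ indices. The character $\psi=\psi_{b'}-\psi_b$ is as required.
\end{proof}

Define recursively
\[
s_k=k+1+\sum_{l<k}l\,n_l,\qquad n_k=n(s_k,2^{-k}).
\]
For every round sequence $x$ and every $k$, fix a set $I_k(x)$ given by Lemma \ref{robust} for $k$, $s_k$ and $2^{-k}$. For infinite $A\subset\omega$, let $\mathcal F(x,A)$ be the filter of all $B\subset\omega$ such that $|B\cap I_k(x)|/n_k\to1$ as $k\to\infty$ in $A$. This filter contains the cofinite sets.

\begin{lem}\label{fusion}
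Let $M\supset L$ be a subgroup with $M/L$ countable, and let $J$ be a countable set. For each $\nu\in J$ let the following be given:
\begin{itemize}
\item an $\bm^\nu$-round sequence $y^\nu$ in $M^{r_\nu}$ and a point $t^\nu\in\T_{\bm^\nu}$;
\item a tuple $e^\nu\in M^{r_\nu}$ with $m^\nu_ie^\nu(i)=0$ for all $i$;
\item an infinite set $A_\nu\subset\omega$, these sets being pairwise almost disjoint.
\end{itemize}
For all $\chi_0\in\widehat G$, $g\in M$ and $\delta>0$, there is $\chi\in\widehat M$ such that $\|\chi(g)-\chi_0(g)\|<\delta$ and, for every $\nu\in J$, $\chi(y^\nu_j)$ converges to $\chi(e^\nu)+t^\nu$ along $\mathcal F(y^\nu,A_\nu)$.
\end{lem}

\begin{proof}
Fix $k_0$ with $2^{1-k_0}<\delta$. Removing finitely many points from each $A_\nu$, we may assume that these sets are pairwise disjoint and that $\min A_\nu\ge\max\{k_0,r_\nu\}$. Let $g_0=g,g_1,g_2,\dots$ generate $M$ together with $L$. Let $F_k$ consist of $g_0,\dots,g_k$ and of all coordinates of the tuples $y^\nu_j$ with $j\in I_l(y^\nu)$, $l\in A_\nu$ and $l<k$. Then $|F_k|\le s_k$.

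We define $\chi_{k+1}=\chi_k+\psi_k$ by recursion. If $k$ lies in no $A_\nu$, put $\psi_k=0$. Suppose that $k\in A_\nu$. For $j\in I_k(y^\nu)$, let $t_j$ be a point of $\T_{\bm^\nu}$ nearest to $\chi_k(e^\nu-y^\nu_j)+t^\nu$. The distance between these two points is at most
\[
\eta_k=\max\{\|\chi_k(m^\nu_iy^\nu_j(i))\|:j\in I_k(y^\nu),\ i\le r_\nu\}.
\]
By the choice of $I_k(y^\nu)$, there is $\psi_k\in U_k$ such that $\|\psi_k\|\le2^{-k}$ on $F_k$ and
\begin{equation}\label{hit}
\|\psi_k(y^\nu_j)-t_j\|\le2^{-k}
\end{equation}
for all but a proportion $2^{-k}$ of the indices $j\in I_k(y^\nu)$.

The sequence $(\chi_k)$ converges at every $g_i$ and uniformly on every $C_l$. So it converges pointwise on $M$ to some $\chi\in\widehat M$, and $\|\chi(g)-\chi_0(g)\|\le2^{1-k_0}<\delta$.

Fix $\nu$. The sequences $(m^\nu_iy^\nu_j(i))_j$ tend to $0$, so they eventually lie in one $C_l$, where $\chi_k\to\chi$ uniformly. Since $\min I_k(y^\nu)\ge k$, it follows that $\eta_k\to0$ along $A_\nu$. If $k\in A_\nu$ and $j\in I_k(y^\nu)$, the coordinates of $y^\nu_j$ belong to $F_l$ for all $l>k$. So whenever \eqref{hit} holds,
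\[
\|\chi(y^\nu_j)-\chi_k(e^\nu)-t^\nu\|\le\eta_k+2^{-k}+\sum_{l>k}2^{-l}.
\]
As $\chi_k(e^\nu)\to\chi(e^\nu)$, the lemma follows.
\end{proof}

We now choose the ultrafilters and their limits. Let $x^\xi$ be $\bm^\xi$-round in $G^{r_\xi}$. Fix an almost disjoint family $\{A_\xi:\xi<\kappa\}\cup\{A_*\}$ of distinct infinite subsets of $\omega$, and ultrafilters $p_\xi\supset\mathcal F(x^\xi,A_\xi)$.

Embed $G/L$ in its divisible hull, which is a direct sum of countable groups \cite{Fu}. This assigns to each $g\in G$ the finite support $\supp g$ of $g+L$. The support of a tuple or of a sequence is the union of the supports of its entries. For a set $\Sigma$ of indices put $G_\Sigma=\{g\in G:\supp g\subset\Sigma\}$. Then $G_\emptyset=L$ and $|G_\Sigma/L|\le|\Sigma|+\omega$.

By recursion on $\xi<\kappa$, we put
\[
\Sigma_\xi=\bigcup_{\eta\le\xi}\supp x^\eta\cup\bigcup_{\eta<\xi}\supp e^\eta
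\]
and choose $e^\xi\in G^{r_\xi}$ such that
\begin{equation}\label{fresh}
d\cdot e^\xi=0\ \text{ for }d\in\Lambda_{\bm^\xi},\qquad
d\cdot e^\xi\notin G_{\Sigma_\xi}\ \text{ for }d\notin\Lambda_{\bm^\xi}.
\end{equation}
The coordinates of $e^\xi$ are chosen one at a time. Let $M_i$ be generated by $G_{\Sigma_\xi}$ and the coordinates before the $i$-th, so that $|M_i/L|<\cc$. By (C4) there is a discrete copy $D$ of $\Z_{m^\xi_i}^{(\cc)}$ in $G$. Since $L$ has a countable network, $D\cap L$ is countable, and so $|D\cap M_i|<\cc$. Hence some standard generator $e^\xi(i)$ of $D$ satisfies $\langle e^\xi(i)\rangle\cap M_i=\{0\}$. This gives \eqref{fresh}.

The finite sets $W_\xi=\supp e^\xi\setminus\Sigma_\xi$ are pairwise disjoint. For a set $E$ of indices let $J(E)=\{\xi:E\cap W_\xi\ne\emptyset\}$. Call $E$ \emph{saturated} if it contains $\supp x^\xi\cup\supp e^\xi$ for every $\xi\in J(E)$. If $E$ is countable, so is $J(E)$. By closing off, every countable set lies in a countable saturated set.

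Let $\Xi$ be the set of all $\chi\in\widehat G$ such that
\begin{equation}\label{good}
\chi(e^\xi)=p_\xi\text{-}\lim_j\chi(x^\xi_j)
\end{equation}
for every $\xi<\kappa$.

\begin{lem}\label{extend}
Let $E$ be saturated. If a continuous character $\chi$ of $G_E$ satisfies \eqref{good} for all $\xi\in J(E)$, then it extends to a member of $\Xi$.
\end{lem}

\begin{proof}
We extend $\chi$ by recursion on $\xi$. At the start of step $\xi$ it is defined on a subgroup of $G_{E\cup\Sigma_\xi}$, and we extend it arbitrarily to that group. If $\xi\in J(E)$, there is nothing more to do.

Otherwise $W_\xi$ is disjoint from $E\cup\Sigma_\xi$. By \eqref{fresh}, the coordinates of $e^\xi$ then generate a copy of $\Z^{r_\xi}/\Lambda_{\bm^\xi}$ that meets $G_{E\cup\Sigma_\xi}$ trivially. The point $t=p_\xi\text{-}\lim\chi(x^\xi_j)$ belongs to $\T_{\bm^\xi}$, because $x^\xi$ is round and $\chi$ is continuous on $L$. So we may put $\chi(e^\xi)=t$.

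After the recursion, extend $\chi$ to $G$. It is continuous because $L$ is open.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_hom}]
Clause (ii) holds by the definition of $\Xi$, and (iii) is Lemma \ref{extend} for $E=\emptyset$.

For (i), let $g\ne0$. By (C2) applied to $0,g,0,g,\dots$, some $\chi_0\in\widehat G$ has $\chi_0(g)\ne0$. Take a countable saturated $E\supset\supp g$. Apply Lemma \ref{fusion} with $M=G_E$, $\delta=\|\chi_0(g)\|$ and the data $(x^\xi,0,e^\xi,A_\xi)$ for $\xi\in J(E)$. Then apply Lemma \ref{extend}.

For (iv), let $x$ be $m$-round in $G$ and fix a non-zero $t\in\T[m]$. For each of the $2^\cc$ free ultrafilters $v$ on $A_*$, choose an ultrafilter $q_v$ containing all $B\subset\omega$ with $v\text{-}\lim_k|B\cap I_k(x)|/n_k=1$. Then $q_v\supset\mathcal F(x,A)$ whenever $A\in v$.

If $v\ne v'$, split $A_*$ into $A\in v$ and $A'\in v'$. Take a countable saturated $E\supset\supp x$. Apply Lemma \ref{fusion} to the data indexed by $J(E)$, as above, together with $(x,t,0,A)$ and $(x,0,0,A')$. Lemma \ref{extend} then gives $\chi\in\Xi$ with $q_v\text{-}\lim\chi(x_j)=t$ and $q_{v'}\text{-}\lim\chi(x_j)=0$.
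\end{proof}

\section{Which sequences can converge}

We use the following standard way of producing tame groups. Let $C_0\subset C_1\subset\cdots$ be symmetric compact metrizable subsets of a topological group, with $0\in C_0$ and $C_k+C_k\subset C_{k+1}$. Declare a subset of $L=\bigcup_kC_k$ open if its trace on every $C_k$ is open. This is a group topology, since $L\times L$ is likewise determined by the sets $C_k\times C_k$, and every compact subset of $L$ lies in some $C_k$; see \cite{FS}.

If $G$ contains $L$ as an abstract subgroup, we topologize $G$ by making $L$ open, and call this the topology \emph{determined by} $(C_k)$. It is tame and satisfies (C1). We call $(C_k)$ \emph{convex} if $\widehat L$ separates the points of $L$ and every $\qc_L(C_k)$ lies in some $C_l$.

\begin{lem}\label{convex}
If an open subgroup $L$ of $G$ satisfies \textup{(C2)}, so does $G$. A topology determined by a convex sequence $(C_k)$ satisfies \textup{(C2)}.
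\end{lem}

\begin{proof}
Suppose that $(\chi(x_j))$ converges for all $\chi\in\widehat G$. We claim that $x_j+L$ is eventually constant. Otherwise there are $j_k>k$ with $y_k=x_{j_k}-x_k\notin L$. The integral of $e^{2\pi i\chi(y_k)}$ over the compact dual of $G/L$ is $0$ for every $k$, but it tends to $1$ by dominated convergence. This proves the claim. The first assertion follows, because continuous characters of $L$ extend to $G$.

For the second assertion we may now assume that $x_j\in L$. With uniform convergence on the sets $C_k$, the group $\widehat L$ is completely metrizable. It is covered by the closed sets
\[
E_n=\{\chi:\|\chi(x_j-x_n)\|\le\tfrac18\text{ for all }j\ge n\}.
\]
By Baire's theorem, some $E_n-E_n$ contains $\{\chi:\|\chi\|\le2^{-k-2}\text{ on }C_k\}$ for some $k$. By \eqref{quarter}, it contains every $\chi$ with $\|\chi\|\le1/4$ on $C_{2k}$. Hence $x_j-x_n\in\qc_L(C_{2k})$ for $j\ge n$, and $(x_j)$ lies in a compact set. Since $\widehat L$ separates points, the sequence has only one cluster point, so it converges.
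\end{proof}

The next result shows that, for countable families of sequences, nothing is lost by considering only tame topologies.

\begin{teo}\label{capture}
Let $(G,\sigma)$ be a countably compact group and let $K_0,K_1,\dots$ be compact metrizable subsets of it. There is a tame group topology $\tau\supset\sigma$ that satisfies \textup{(C1)--(C4)} and in which every $K_k$ is compact.

Consequently, countably many sequences in a group of size at most $\cc$ converge to $0$ in some countably compact group topology if and only if they do so in some tame group topology satisfying \textup{(C1)--(C4)}.
\end{teo}

\begin{proof}
Call a set \emph{small} if it is compact and metrizable in $\sigma$. Finite unions and sums of small sets are small.

If $C$ is small, so is its hull $\qc_{(G,\sigma)}(C)$. Indeed, the hull is closed. As in Lemma \ref{polar}, a countable set of continuous characters that is dense for uniform convergence on $C$ is dense for uniform convergence on the hull. It therefore separates the points of the hull, and Proposition \ref{facts}(2) applies.

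Let $\Delta$ be the set of pairs $(d,m)\in\Z\times\M$ such that $dG[m]$ is metrizable in $\sigma$. If $(d,m)\in\Delta$ and $C$ is small, then $\{dx:mx\in C\}$ is small by Lemma \ref{fibre}.

Enumerate $\Delta$ and put $C_0=\{0\}$. Let $C_{k+1}$ be the hull of the union of $K_k$, $C_k+C_k$ and the sets $\{dx:mx\in C_k\}$ for the first $k$ pairs in $\Delta$. The sequence $(C_k)$ is convex, so the topology $\tau\supset\sigma$ determined by it satisfies (C1) and (C2).

The trace of $mG$ on a translate of $C_k$ is countably compact, hence closed. This gives (C3). If $(x_j)$ is $m$-round in $\tau$ and $(d,m)\in\Delta$, then $(dx_j)$ eventually lies in one $C_l$, and so $d\in m\Z$. Thus Lemma \ref{rank}(2) gives (C4).

The last assertion follows from the first and from Theorem \ref{main}.
\end{proof}

If the algebraic structure of the ambient group is not fixed, only the two topological conditions remain.

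\begin{cor}\label{intrinsic}
Let $L$ be a topological group that is a quotient of a separable metrizable space. The following are equivalent.
\begin{enumerate}
\item $L$ is an abstract subgroup of a countably compact group in which a sequence tends to $0$ exactly when a tail of it lies in $L$ and tends to $0$ there.
\item $L$ is hemicompact and satisfies \textup{(C2)}.
\end{enumerate}
In particular, for every Polish group $Y$ there is a countably compact group whose null sequences are, up to finitely many terms, the pointwise null sequences in $\widehat Y$.
\end{cor}

\begin{proof}
Given (1), make $L$ open in the larger group and apply Proposition \ref{prop_nec}. Given (2), let $D$ be the divisible hull of $L$ and make $L$ open in the abstract group $G=D\oplus\T^{(\cc)}$. This group has size $\cc$ and satisfies (C2) by Lemma \ref{convex}. It satisfies (C3) because it is divisible, and (C4) because of the discrete summand $\T^{(\cc)}$. Theorem \ref{main} gives (1).

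For the last assertion, let $(V_k)$ be a base at $0$ in $Y$ with $V_{k+1}+V_{k+1}\subset V_k$. Put $C_k=\{\varphi\in\widehat Y:\|\varphi\|\le1/4\text{ on }V_k\}$, with the pointwise topology. These sets are compact and metrizable, and $C_k+C_k\subset C_{k+1}$ by \eqref{quarter}. The evaluation characters show that $(C_k)$ is convex. By the Baire argument of Lemma \ref{convex}, every pointwise null sequence lies in some $C_k$.
\end{proof}

We turn to specific groups. In our notation, the algebraic condition of \cite{DT} takes the following form.

\begin{enumerate}
\item[$(*)$] If $m\in\M$ and $dG[m]$ is infinite for all $d\notin m\Z$, then $G$ contains a copy of $\Z_m^{(\cc)}$.
\end{enumerate}

\begin{lem}\label{check}
Let the topology of $G$ be determined by a convex sequence $(C_k)$, and let $L=\bigcup_k C_k$ be torsion-free. Each of the following implies \textup{(C1)--(C4)}.
\begin{enumerate}
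\item $G=L\oplus\Z^{(\cc)}$, and $mx\in C_k$ implies $x\in C_k$ for all $x\in L$, $m\ge1$ and $k$.
\item $G$ satisfies $(*)$, some copy of $\Z^{(\cc)}$ in $G$ meets $L$ trivially, and for all $k$ and $m\ge1$ there are $l$ and a finite set $F$ with $C_k\subset F+mC_l$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases (C1), (C2) and the case $m=0$ of (C4) hold. Let $m\ge2$ and suppose that $mx_j\to y$.

In case (1), $(x_j)$ has a convergent subsequence. So $y\in mG$, which gives (C3), and there is no $m$-round sequence.

In case (2), pass to a subsequence with $mx_j-y=f+my_j$, where $f$ is fixed and $y_j\to y'$. Then $f+my'=0$. So $u_j=y_j-y'$ tends to $0$ and $y=m(x_j-u_j)\in mG$, which gives (C3). If $(x_j)$ is $m$-round, then $x_j-u_j\in G[m]$, and so $dG[m]$ is infinite for all $d\notin m\Z$. The copy of $\Z_m^{(\cc)}$ given by $(*)$ is torsion. It therefore meets $L$ trivially and is discrete.
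\end{proof}

\begin{cor}\label{free}
\begin{enumerate}
\item For every compact metrizable space $Y$, there is a countably compact group topology on $\Z^{(\cc)}$ in which part of a basis is homeomorphic to $Y$.
\item There are a countably compact group topology on $\Z^{(\cc)}$ and independent elements $e_j$ such that $\sum_jc_je_j$ converges for every bounded sequence $(c_j)$ of integers.
\end{enumerate}
In both cases all finite powers can be made countably compact.
\end{cor}

\begin{proof}
(1) Let $L$ be the free Abelian group on $Y$, with the topology generated by the linear extensions of the continuous maps $Y\to\T$. Let $C_k$ consist of all $\sum_yc_yy$ with $\sum_y|c_y|\le2^k$. It is compact and metrizable, being a continuous image of $(Y\cup-Y\cup\{0\})^{2^k}$.

If $x=\sum c_yy$ has $S=\sum|c_y|>2^k$, put $\lambda=\min\{2^{-k-2},1/(2S)\}$. Take a continuous $f:Y\to[-\lambda,\lambda]$ that equals $\lambda\sgn c_y$ wherever $c_y\ne0$. The character defined by $f$ shows that $x\notin\qc_L(C_k)$. So $(C_k)$ is convex. Apply Lemma \ref{check}(1) and Theorem \ref{main}.

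(2) Let $C_k=\{-2^k,\dots,2^k\}^\omega\subset\Z^\omega$. Characters depending on one coordinate show that $(C_k)$ is convex. Here $L$ is the group of bounded integer sequences, which is free by N\"obeling's theorem \cite{No}. Apply Lemma \ref{check}(1) and Theorem \ref{main}, and let $e_j$ be the unit vectors.
\end{proof}

\begin{cor}\label{old}
A group $G$ of size $\cc$ has a countably compact group topology if and only if it satisfies $(*)$. It then has one without non-trivial convergent sequences and, if it is not torsion, one with a non-trivial convergent sequence. In both cases all finite powers can be made countably compact.
\end{cor}

\begin{proof}
Condition $(*)$ is necessary by Lemma \ref{rank}(1). If it holds, the discrete topology satisfies (C1)--(C4), and Theorem \ref{main} applies.

Suppose also that $G$ is not torsion. By $(*)$ it contains a direct sum $L\oplus\Z^{(\cc)}$, where $L$ is free on $\{e_j:j\in\omega\}$. We use the sequence $(j!\,e_j)$ of \cite{BBCRT}. Put $w_{k,j}=j!/k!$ for $j\ge k$ and $w_{k,j}=1$ for $j<k$. Let
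\[
C_k=\Bigl\{\sum_jc_jw_{k,j}e_j:c_j\in\Z,\ \sum_j|c_j|\le2^kk!\Bigr\},
\]
with the topology inherited from $\Z^\omega$. These sets are compact, $C_k+C_k\subset C_{k+1}$, and their union is $L$.

Let $x\in L\setminus C_k$. If its $j$-th coordinate is not divisible by $w_{k,j}$ for some $j$, then a character of that coordinate vanishes on $C_k$ and has norm greater than $1/4$ at $x$. Otherwise we argue as in Corollary \ref{free}(1), with a character depending on finitely many coordinates. So $(C_k)$ is convex.

Splitting off the coordinates below $k+m$ shows that $C_k\subset F+mC_{k+m}$ for a finite set $F$. Lemma \ref{check}(2) and Theorem \ref{main} give a topology in which $j!\,e_j\to0$.
\end{proof}

\begin{cor}\label{lacunary}
Let $e$ be a basis element of $\Z^{(\cc)}$, and let $(a_n)$ be an increasing sequence of positive integers with $a_{n+1}/a_n\to\infty$. Then $a_ne\to0$ in some countably compact group topology on $\Z^{(\cc)}$ if and only if every positive integer divides almost all $a_n$.
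\end{cor}

\begin{proof}
Suppose that $a_ne\to0$ and that $a_n\equiv c\pmod m$ for infinitely many $n$. The subgroup $m\Z^{(\cc)}$ is sequentially closed, so it contains $-ce$, and $m\mid c$. This proves necessity.

For the converse, identify $\Z e$ with $\Z$. The sets
\[
B_k=\{0,\pm1\}\cup\{\pm a_n/k!:k!\mid a_n\}
\]
are compact in the profinite topology. Let $C_k$ be the set of sums of $R_k$ elements of $B_k$, where $R_k\ge1$ grows so fast that $C_k+C_k\subset C_{k+1}$. Then $L=\Z$. The continuous characters of $L$ are the maps $x\mapsto\theta x$ such that $\|\theta a_n/m\|\to0$ for every $m\ge1$. They include those with rational $\theta$, so they separate points. Since $mk!$ divides almost all $a_n$, the hypotheses of Lemma \ref{check}(2) hold once we know that $(C_k)$ is convex.

Fix $k$, and put $N=8R_k$, $\delta=1/(100N)$ and $b_n=a_n/k!$. Choose divisors $m_n$ of $a_n$ such that every positive integer divides almost all $m_n$, and $m_n^2\le a_n/a_{n-1}$. Then $\rho_n=a_n\sum_{l>n}m_l/a_l$ tends to $0$. Fix $n_0$ such that $k!\mid m_n$ and $\rho_n\le\delta$ for all $n\ge n_0$.

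\smallskip
\emph{Adjustment.} Let $s\ge n_0$, $\theta_0\in\mathbb R$, and let $\eta_n$ $(n>s)$ be reals, almost all zero. Then there is a real $\theta$ that defines a continuous character of $L$ and satisfies
\[
|\theta-\theta_0|\le\delta/b_s,\qquad\|\theta b_n-\eta_n\|\le\delta\quad(n>s).
\]
To see this, for $n=s+1,s+2,\dots$ move the current value of $\theta$ by at most $m_n/a_n$. If $\eta_n\ne0$, arrange that $\theta b_n\equiv\eta_n\pmod1$. If $\eta_n=0$, arrange that $\theta a_n/m_n\equiv0\pmod1$. The moves after step $n$ total at most $\rho_n/a_n$. This gives both estimates for the limit, and also $\|\theta a_n/m\|\le\rho_n$ for each $m$ and all large $n$.

\smallskip
By repeated division with least remainder, write $x\in\Z$ as $f+\sum_{n\ge n_0}c_nb_n$, where the partial sums $x_{<n}=f+\sum_{n_0\le l<n}c_lb_l$ satisfy $|x_{<n}|\le b_n/2$ for all $n\ge n_0$. The integers $x$ with $\sum|c_n|\le N$ all lie in one $C_l$. So it suffices to prove that $\sum|c_n|>N$ implies $x\notin\qc_L(C_k)$. We will find a continuous character $\theta$ such that $\|\theta b\|\le2/N$ for $b\in B_k$ and $\|\theta x\|>1/4$. Let $s$ be the largest index with $S=\sum_{n\ge s}|c_n|>N$.

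\smallskip
\emph{Case 1: $|c_s|>N$.} The integer $y=x_{<s+1}$ satisfies $Nb_s\le|y|\le b_{s+1}/2$. So some multiple $\theta_0$ of $1/b_{s+1}$ has $\theta_0y\in[1/3,2/3]$, and then $|\theta_0|\le1/(Nb_s)$. Adjust $\theta_0$ from the index $s+1$, with all $\eta_n=0$. We get $\|\theta b_n\|\le\delta$ for $n>s$, and $\|\theta b\|\le1/N+\delta$ for $|b|\le b_s$. Moreover $\|\theta x-\theta_0y\|\le\delta/2+N\delta<1/12$, so $\|\theta x\|>1/4$.

\smallskip
\emph{Case 2: $|c_s|\le N$.} Now $N<S\le2N$. Adjust $\theta_0=\sgn c_s/(2Sb_s)$ from the index $s$, with $\eta_n=\sgn c_n/(2S)$. Then $\|\theta b\|\le1/(2S)+\delta$ on $B_k$. Modulo $1$, the sum $\sum_{n\ge s}c_n\theta b_n$ is within $S\delta\le1/50$ of $1/2$. Also $|\theta x_{<s}|\le1/(4S)+\delta/2<1/16$. So $\|\theta x\|>1/4$.

\smallskip
Thus $(C_k)$ is convex, and Theorem \ref{main} finishes the proof.
\end{proof}

For example, $n!\,e$ can converge to $0$ in a countably compact free Abelian group. The growth assumption cannot be dropped. If $a_{n+1}/a_n$ is bounded, only countably many $\theta\in\T$ satisfy $\theta a_n\to0$ \cite{Eg}. If $a_ne\to0$ in a countably compact group topology, the closure of $\Z e$ is then metrizable and hence compact. This is impossible in $\Z^{(\cc)}$, because an infinite compact group is not free \cite{Fu}.

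\end{document}
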